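\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\solve}{\textbf{solve}}

\title{The Optimal Overhead of Implicit LP-Type Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study LP-type problems whose constraints are accessible only by splitting the input into smaller inputs and by a violation test, each taking time $\D(n)$. Chan, Har-Peled and Jones solve such problems in $O(\D(n))$ expected time when the combinatorial dimension $\delta$ is constant and $\D$ grows polynomially. Their analysis hides a factor $\delta^{O(\delta)}$.

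We reduce this factor to $\delta^{1+1/\alpha-\alpha}$, up to logarithms of $\delta$ and an additive term for the small subproblems. Here $\alpha\le1$ is the exponent relating the cost of a test to the number of constraints it covers. A matching black-box lower bound shows that this power of $\delta$ is optimal for every $\alpha<1$. We also remove the growth assumption. For fixed $\delta$ and every nondecreasing $\D$, we determine the optimal overhead up to a constant in the exponent. It is always $2^{O(\sqrt{\log n})}$, and it is bounded exactly when the growth assumption holds up to a constant factor. Finally, we give nearly tight tail bounds for the running time.
\end{abstract}

\section{Introduction}

\paragraph*{From decision to optimization.}
It is often easier to check a proposed solution of a geometric problem than to find the best one. Megiddo's parametric search \cite{Meg83} reduces the second task to the first, usually at the price of several logarithmic factors. Chan \cite{Cha99} showed that randomization avoids this loss when the optimum is the maximum over a few smaller problems of the same kind.

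\paragraph*{Implicit linear programs.}
Chan, Har-Peled and Jones \cite{CHJ22}, in a paper that incorporates \cite{Cha04}, extended this technique to LP-type problems. An input of size $n$ now stands for a much larger set of constraints, for example one for each pair of input points. Suppose that in time $\D(n)$ one can test a candidate solution against all these constraints. Suppose also that in the same time one can split the input into $\psi$ inputs of size $n/\eta$ that together define the same constraints. Their main theorem finds the optimum in $O(\D(n))$ expected time, provided that the combinatorial dimension $\delta$ is constant and $\D(n)/n^\eps$ is increasing for some $\eps>0$. They use it to compute Tukey medians, yolks and other geometric centers.

\subsection{Motivation \& problems studied}

Call the ratio of the running time to $\D(n)$ the \emph{overhead}. The theorem of \cite{CHJ22} leaves three questions about it.

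\paragraph*{The dimension.}
For explicit constraints, Clarkson's algorithm \cite{Cla95} needs only $O(\delta)$ passes over the input, plus work on small subproblems. Is the overhead polynomial in $\delta$ for implicit constraints too? If so, what is the degree?

\paragraph*{The growth assumption.}
The theorem does not apply to fast tests, such as data structure queries with polylogarithmic cost. Is the assumption needed, and what is the overhead without it?

\paragraph*{The tail.}
Restarting gives overhead $O(w)$ with failure probability $e^{-w}$. Can one do better?

\subsection{Previous work}

\paragraph*{On implicit LP-type problems.}
The algorithm of \cite{CHJ22} merges $i$ consecutive splits and runs a variant of Seidel's algorithm on the $\psi^i$ parts. Its analysis requires $(c\delta i\log\psi)^\delta<\eta^{\eps i}$ for a constant $c$. This leads to $i=\Theta(\delta\log\delta)$ and overhead $\delta^{O(\delta)}$. The version in \cite{Cha04} runs Clarkson's algorithm on the parts, and also treats $\delta$ as a constant. Barba and Mulzer \cite{BM19} report a factor $d^{O(d)}$ for an application of the technique in $\mathbb{R}^d$. Without the growth assumption, letting $i$ depend on $n$ in the recurrence of \cite{CHJ22} gives overhead $2^{O(\sqrt{\log n\log\log n})}$ for fixed $\delta$. We are not aware of earlier lower bounds for randomized algorithms in this setting.

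\paragraph*{On other forms of access.}
Cutting plane methods solve linear programs given by a separation oracle \cite{GLS88,DVZ26}. Their bounds depend on bit lengths or condition numbers, and they do not apply to general LP-type problems. For linear programming queries, where the constraints are explicit and can be sampled during preprocessing, there are reductions that need no growth assumption \cite{Cha96,Ram00}.

\paragraph*{On the tools used here.}
Our sampling scheme is a variant of Clarkson's reweighting algorithm \cite{Cla95}. Assadi, Karpov and Zhang \cite{AKZ19} used larger samples and stronger reweighting to reduce its number of rounds, and we make the same trade. Stockmeyer \cite{Sto85} proved that estimating the size of a search tree by probing its nodes takes superpolynomially many probes. Our one-dimensional lower bound, which hides one important branch among many at every scale, is in the same spirit.

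\subsection{Our results}

Logarithms are binary unless a base is shown. Put
\[
 \alpha=\min\Bigl\{1,\frac{\eps\log\eta}{\log\psi}\Bigr\},
 \qquad \kappa=1+\frac1\alpha-\alpha,
 \qquad N=\psi^{\lfloor\log_\eta n\rfloor}.
\]
Thus $N$ is the number of parts after splitting completely. For pairwise constraints with a linear time test, $\alpha=1/2$ and $\kappa=5/2$. We prove the following; see also Table~\ref{tab}.

\begin{enumerate}[label=(\Alph*)]
\item Under the growth assumption, the overhead is $\delta^\kappa\log^{O(1)}(2\delta)$, apart from an additive term for the small subproblems (Theorem~\ref{thm:main}). For linear programs, the total time is $\delta^\kappa\log^{O(1)}(2\delta)\,\D(n)+2^{O(\sqrt{\delta\log\delta})}$. The exponent $\kappa$ is optimal for every $\alpha<1$ (Theorem~\ref{thm:dimlow}).

\item Let $\delta$ be fixed and let $\D$ be any nondecreasing function. The optimal overhead on inputs of size at most $n$ is $2^{\Theta(\lambda(n))}$, up to a constant factor, where
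\begin{equation}\label{eq:lambda}
 \lambda(n)=\min\bigl\{b\ge1 : \D(x)\le 2^b(x/y)^{1/b}\,\D(y)\text{ for all }1\le x\le y\le n\bigr\}
\end{equation}
(Theorems~\ref{thm:free} and~\ref{thm:growlow}). Always $\lambda(n)\le\max\{1,\sqrt{\log n}\}$, and this is the right order when $\D$ is polylogarithmic. For $\delta=1$ and constant $\D$, the optimal overhead is $2^{\sqrt{2\log N}}$ up to a polylogarithmic factor.

\item For fixed $\delta$ and $\alpha<1$, overhead $O(w^{1-\alpha})$ suffices for failure probability $e^{-w}$ (Theorem~\ref{thm:tail}). This is optimal up to a factor $O(\log w)$ (Theorem~\ref{thm:taillow}).
\end{enumerate}

The lower bounds are for algorithms that use the given procedures as black boxes, as all the general reductions above do. They do not exclude faster algorithms for a particular geometric problem.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
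\begin{tabular}{l|l|l|l}
Setting & From \cite{CHJ22} & Upper bound & Lower bound\\
\hline\hline
Growing $\delta$ & $\delta^{O(\delta)}$ & $\delta^\kappa\log^{O(1)}\delta$ & $\delta^\kappa/\log^{O(1)}\delta$\\
Fixed $\delta$, any $\D$ & $2^{O(\sqrt{\log n\log\log n})}$ & $2^{O(\lambda(n))}$ & $2^{\Omega(\lambda(n))}$\\
$\delta=1$, constant $\D$ & $2^{O(\sqrt{\log n\log\log n})}$ & $2^{\sqrt{2\log N}}\log^{O(1)}n$ & $\Omega(2^{\sqrt{2\log N}})$\\
Fixed $\delta$, failure $e^{-w}$ & $O(w)$ & $O(w^{1-\alpha})$ & $\Omega((w/\log w)^{1-\alpha})$
\end{tabular}
\caption{Bounds on the overhead. The first and last rows assume $\alpha<1$ and large $n$.}
\label{tab}
\end{table}

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:layer} describes the sampling scheme, and Section~\ref{sec:alg} derives the upper bounds from it. Sections~\ref{sec:dim} and~\ref{sec:one} contain the lower bounds. Section~\ref{sec:concl} lists what remains open.

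\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Hidden constants may depend on $\psi$, $\eta$ and $\eps$. They depend on $\delta$ only where we say that $\delta$ is fixed. The notation $\tO$ hides a factor $\log^{O(1)}(2\delta)$, and nothing that depends on $n$.

\subsection{LP-type problems}

\begin{definition}[\cite{SW92}]
Let $H$ be a finite set of constraints, and let $f$ map subsets of $H$ to a totally ordered set. A constraint $e$ \emph{violates} $B\subseteq H$ if $f(B\cup\{e\})>f(B)$. The pair $(H,f)$ is an \emph{LP-type problem} if, whenever $B\subseteq C\subseteq H$, we have $f(B)\le f(C)$ (monotonicity), and in case of equality $B$ and $C$ have the same violators (locality). A \emph{basis} of $C$ is a minimal subset of $C$ with the same value. The \emph{combinatorial dimension} is the largest size of a basis.
\end{definition}

Throughout, $\delta\ge1$ is a known upper bound on the combinatorial dimension. A linear program in $d$ variables, with the usual symbolic bounding box and lexicographic tie breaking, has $\delta\le d+1$.

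If $f(B\cup C)>f(B)$, then some member of $C$ violates $B$. This follows from locality by adding the members of $C$ one at a time. A \emph{bundle} is a set of constraints, and it violates $B$ if one of its members does. Bundles, valued by $f$ of their union, again form an LP-type problem of dimension at most $\delta$ \cite[Section 3.2]{CHJ22}.

\begin{lemma}[\cite{Cla95,GMRS08}]\label{lem:clarkson}
A basis of the union of $s\ge2$ bundles can be found in $O(\delta\log s)$ expected iterations. Each iteration computes a basis for at most $6\delta^2$ bundles, tests at most $s$ bundles for violation, and does $O(\delta^2s)$ other work.
\end{lemma}

\subsection{Implicit instances}

Fix an integer $\psi\ge2$, a real $\eta>1$, and a nondecreasing function $\D\ge1$. An input $P$ defines a bundle $g(P)$ and has a real size $n\ge1$, which need only be an upper bound on its actual size. Sizes are scaled so that the constant size inputs, called \emph{small}, are those of size less than $\eta$. We use the following properties.
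\begin{enumerate}[label=(P\arabic*),leftmargin=1.5cm]
\item A basis for the union of the bundles of at most $6\delta^2$ small inputs can be computed in time $T_0$. We take $T_0\ge\D(\eta)$.
\item Given a basis $b$, one can decide in time $\D(n)$ whether $g(P)$ violates $b$.
\item If $n\ge\eta$, one can compute in time $\D(n)$ inputs $P_1,\dots,P_\psi$ of size $n/\eta$ with $g(P)=\bigcup_ig(P_i)$.
\item The function $\D(n)/n^\eps$ is nondecreasing.
\end{enumerate}
For fixed $\delta$ we have $T_0=O(1)$, and this is the setting of \cite{CHJ22}. We always assume (P1)--(P3), and assume (P4) only where stated.

Repeated splitting defines a complete $\psi$-ary \emph{input tree} of height $h=\lfloor\log_\eta n\rfloor$, with $N=\psi^h$ leaves. We identify a node with its bundle and ignore the trivial case $h=0$. An operation on a node of depth $d$ costs $c_d=\D(n/\eta^d)$. Under (P4),
\begin{equation}\label{eq:decay}
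 c_d\le\psi^{-\alpha d}\,\D(n)\qquad\text{and}\qquad N^\alpha\le n^\eps\le\D(n).
\end{equation}

\begin{definition}
A \emph{black-box algorithm} knows $(H,f)$, but not which constraints lie at which leaves. It initially holds the root. It may \emph{open} a node it holds, which gives it the children or, for a leaf, the constraints. It may \emph{test} a node it holds against a basis made of constraints from opened leaves. Either operation costs $c_d$ at depth $d$, and all other computation is free. It must output a basis of the root made of constraints from opened leaves.
\end{definition}

\section{A layered variant of Clarkson's algorithm}\label{sec:layer}

We need a way to solve a set $U$ of bundles in few rounds, each with a small sample and few violators. Put
\[
 q=\lceil\log(\delta+1)\rceil\le\delta,\qquad R=\delta q+1.
\]
The procedure has integer parameters $r\ge2\delta$ and $a\ge14\delta\ln r$. Let $s=2qra$, and assume $|U|\le sr$.

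Each bundle has a counter, initially zero. Let $U_i$ be the set of bundles with counter at least $i$, so $U_0=U$. A \emph{round} consists of the following steps.
\begin{enumerate}[label=(\roman*)]
\item Form a list $X$ containing all of $U_q$ and $s$ independent uniform draws from each nonempty $U_i$ with $0\le i<q$.
\item Compute a basis $b$ of $X$.
\item Find the set $V$ of bundles in $U$ that violate $b$. If $V$ is empty, return $b$.
\item If $|V\cap U_i|>|U_i|/(2qr)$ for some $i<q$, the round is \emph{bad} and is discarded. Otherwise, increment the counters of the bundles in $V$.
\end{enumerate}
A round that is not bad is \emph{good}. The returned set has no violator in $U$, so it is a basis of $U$.

\begin{lemma}\label{lem:round}
\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item There are at most $R$ good rounds, including the last one.
\item Every round has $|X|\le2qs$, and every good round has $|V|\le s$.
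\item If $a\ge14\delta\ln r+2w$ with $w\ge0$, then each round is bad with probability at most $e^{-w}/r$, conditioned on the past.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) No member of $X$ violates $b$, and $U_q\subseteq X$. Hence no counter exceeds $q$. Fix at most $\delta$ bundles whose union contains a basis $b^*$ of $U$. If $V\ne\emptyset$, then $f(b)<f(b^*)$, so one of these bundles is in $V$. This can happen in at most $\delta q$ good rounds.

(B) The sets $U_i$ only grow. Each of the at most $\delta q$ updates adds at most $|U_i|/(2qr)$ bundles to $U_{i+1}$. So $|U_{i+1}|\le\delta|U_i|/(2r)$ at all times, and
\[
 |U_q|\le\Bigl(\frac{\delta}{2r}\Bigr)^{q}sr\le\frac{\delta}{2^q}\,s\le s.
\]
Thus $|X|\le(q+1)s\le2qs$. In a good round, $|V|\le|U|/(2qr)\le s$.

(C) Some set $I$ of at most $\delta$ positions of $X$ gives a sublist $X_I$ whose union contains $b$. By locality, $V$ is the set of violators of $X_I$. Moreover, no entry of $X$ lies in $V$.

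Now fix any set $I$ of at most $\delta$ positions and any $i<q$, and condition on $X_I$. Suppose more than a $1/(2qr)$ fraction of $U_i$ violates $X_I$. At least $s-\delta$ draws from $U_i$ lie outside $I$. They all miss these violators with probability at most $e^{-(s-\delta)/(2qr)}\le e^{1-a}$. Using $x\le2e^{x/2-1}$ with $x=a/\delta$, the number of choices of $I$ is at most
\[
 (2eqs/\delta)^\delta=(4eq^2ra/\delta)^\delta\le(8q^2r)^\delta e^{a/2}.
\]
Since $2q\le r$, the round is bad with probability at most
\[
 eq\,(8q^2r)^\delta e^{-a/2}\le r^{6\delta}e^{-a/2}\le e^{-w}/r.\qedhere
\]
\end{proof}

\section{An optimization technique with polynomial overhead}\label{sec:alg}

\subsection{The basic idea}

We cut the input tree into horizontal stages and apply the procedure of Section~\ref{sec:layer} to each. The whole sample $X$ goes to a single recursive call, which samples again among the descendants of all its nodes. A stage therefore makes only about $\delta$ recursive calls.

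This suggests the exponent. To pay for $\delta$ calls, the cost of a node must drop by a factor $\delta$ across a stage. So a stage should branch by a factor $r\approx\delta^{1/\alpha}$. Sampling at rate $1/r$ leaves about $\delta r$ violators, and listing them from the root costs $(\delta r)^{1-\alpha}\D(n)$. Doing this $\delta$ times costs $\delta^\kappa\D(n)$.

\subsection{The algorithm in detail}

A \emph{schedule} consists of depths $0=d_0<d_1<\dots<d_m=h$ and integers $r_j\ge2\delta$ and $a_j\ge14\delta\ln r_j$, for $1\le j\le m$. With $s_j=2qr_ja_j$ and $s_0=0$, we require
\begin{equation}\label{eq:valid}
 \psi^{d_1}\le s_1r_1\qquad\text{and}\qquad 2qs_{j-1}\psi^{d_j-d_{j-1}}\le s_jr_j\quad(2\le j\le m).
\end{equation}
When we give the depths by a formula, the first one that reaches or exceeds $h$ is replaced by $h$, and this defines $m$. Doing so preserves \eqref{eq:valid}.

The procedure $\solve(j,F)$ receives a set $F$ of nodes of depth $d_{j-1}$ and returns a basis of their union. Let $U$ be the set of their descendants of depth $d_j$. The procedure runs the rounds of Section~\ref{sec:layer} on $U$ with parameters $r_j,a_j$. We call these \emph{stage $j$ rounds}. Step (ii) removes duplicates from $X$ and calls $\solve(j+1,X)$, or uses Lemma~\ref{lem:clarkson} if $j=m$. The initial call is $\solve(1,\{\text{root}\})$. By \eqref{eq:valid} and Lemma~\ref{lem:round}(B), we always have $|U|\le s_jr_j$.

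The set $U$ is never listed. To draw from $U_0$, pick a random node of $F$ and walk down through random children. To find $V$, test the nodes of $F$ and search downward one depth at a time, testing only the children of violating nodes. If more than $s_j$ nodes of one depth violate $b$, then $|V|>s_j$, so we stop the search and declare the round bad. Opened nodes are cached, and counters are stored in the nodes. The sets $U_1,\dots,U_q$ are kept in arrays, which also serve to reset the counters when the call ends.

\subsection{Analysis}

\begin{lemma}\label{lem:cost}
Let $E_j=\prod_{i\le j}R/(1-1/r_i)\le(2R)^j$, and let
\[
 C_j=\sum_{d=d_{j-1}}^{d_j}\min\{\psi^d,\;q(s_{j-1}+s_j)\}\,c_d.
\]
A stage $j$ round takes $O(C_j+s_j\log s_j)$ time outside step (ii). The expected total time is
\[
 O\Bigl(\sum_{j=1}^mE_j\,(C_j+s_j\log s_j)\;+\;E_m\,\delta^4T_0\,s_m\log s_m\Bigr).
\]
\end{lemma}
\begin{proof}
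At each depth $d$, a round opens or tests $O(q(s_{j-1}+s_j))$ nodes. It opens and tests each of the $\psi^d$ nodes at most once. This gives $O(C_j)$. Both $q$ and $d_j-d_{j-1}$ are $O(\log s_j)$, so the walks and the arrays take $O(s_j\log s_j)$ further time.

By Lemma~\ref{lem:round}, a call at stage $j$ has at most $R/(1-1/r_j)$ rounds in expectation, whatever its argument. So there are at most $E_j$ stage $j$ rounds in expectation. Each use of Lemma~\ref{lem:clarkson} involves at most $2qs_m$ leaves and takes $O(\delta^4T_0s_m\log s_m)$ expected time.
\end{proof}

We now choose the schedule for the case that (P4) holds. For a parameter $w\ge1$, let $k=\lceil\alpha^{-1}\log_\psi(2R)\rceil$, and set
\begin{equation}\label{eq:sched}
\begin{aligned}
 r_j&=2q\psi^{k+j}, & a_j&=\lceil14\delta\ln r_j+2w+2j\ln(2R)\rceil,\\
 d_1&=\lfloor\log_\psi(s_1r_1)\rfloor,\qquad & d_j&=d_{j-1}+k+j\quad(j\ge2).
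\end{aligned}
\end{equation}
The numbers $s_j$ increase, so \eqref{eq:valid} holds. Also $a_j\le ja_1$, so $s_j\le j\psi^{j}s_1$. Since stage $j$ has height at least $j$ for $j<m$, we have $m=O(1+\sqrt{\log n})$.

\begin{lemma}\label{lem:sum}
Under (P4), the schedule \eqref{eq:sched} satisfies
\[
 \sum_j(2R)^jC_j=O\bigl(Rq\,s_1^{1-\alpha}\,\D(n)\bigr),
\]
with an extra factor $\log s_1$ if $\alpha=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:decay}, $C_1\le\D(n)\sum_{d\le d_1}\min\{\psi^d,qs_1\}\psi^{-\alpha d}$. If $\alpha<1$, the terms increase geometrically until $\psi^d$ reaches $qs_1$, and then decrease geometrically. So the sum is $O((qs_1)^{1-\alpha})$. If $\alpha=1$, it is $O(\log s_1)$.

For $2\le j\le m$ we have $\psi^{d_1}\ge s_1\psi^k$, and so $\psi^{d_{j-1}}\ge s_1\psi^{(j-1)k+\binom j2-1}$. As $\psi^{\alpha k}\ge2R$,
\begin{equation}\label{eq:gain}
 (2R)^{j-1}\psi^{-\alpha d_{j-1}}\le s_1^{-\alpha}\,\psi^{\alpha-\alpha\binom j2}.
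\end{equation}
Since $C_j=O(qs_j\psi^{-\alpha d_{j-1}}\D(n))$, it follows that
\[
 (2R)^jC_j=O\Bigl(Rq\,s_1^{1-\alpha}\,\D(n)\cdot j\psi^{j-\alpha\binom j2}\Bigr).
\]
The last factor is summable over $j$.
\end{proof}

This yields the main result.

\begin{theorem}\label{thm:main}
Assume (P1)--(P4). For every $\delta$, a basis of $g(P)$ can be computed in expected time
\[
 \tO(\delta^\kappa)\,\D(n)+(2\delta)^{O(1)}\min\bigl\{n^\eps,\;(2\delta)^{O(\sqrt{\log n})}\bigr\}\,T_0 ,
 \qquad \kappa=1+\frac1\alpha-\alpha.
\]
For every fixed $\zeta>0$, it can also be computed in expected time $O(\delta^{\kappa+\zeta}\D(n))+(2\delta T_0)^{O(1)}$.
\end{theorem}
\begin{proof}
Use \eqref{eq:sched} with $w=1$. Then $R=\tO(\delta)$ and $s_1=\tO(\delta^{1+1/\alpha})$. As $1+(1+1/\alpha)(1-\alpha)=\kappa$, Lemma~\ref{lem:sum} gives the first term.

The remaining terms of Lemma~\ref{lem:cost} total $O((2R)^m\delta^4T_0s_m\log s_m)$. The bound on $m$ makes this $(2\delta)^{O(1+\sqrt{\log n})}T_0$. If $m\ge2$, then \eqref{eq:gain} gives $(2R)^{m-1}\le N^\alpha\psi^{\alpha-\alpha\binom m2}$. So the total is also at most $(2\delta)^{O(1)}n^\eps T_0$. This last bound is immediate when $m=1$.

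For the second claim, note that (P4) also holds for every $\eps'\in(0,\eps)$. Choose $\eps'$ so that the resulting exponent is less than $\kappa+\zeta$, and apply the first claim. The additive term is then at most $xn^{\eps'}$ with $x=(2\delta)^{O(1)}T_0$. Finally, $xn^{\eps'}\le n^\eps+x^{\eps/(\eps-\eps')}$ and $n^\eps\le\D(n)$.
\end{proof}

\subsection{Removing the growth assumption}

\begin{theorem}\label{thm:free}
Assume only (P1)--(P3).
\begin{enumerate}[label=(\Alph*)]
\item For fixed $\delta$, a basis of $g(P)$ can be computed in $2^{O(\lambda(n))}\D(n)$ expected time.
\item For every $\delta$, it can be computed in expected time
\[
 2^{\sqrt{2\log R\,\log N}}\,(\delta\log4n)^{O(1)}\,(\D(n)+T_0).
\]
Here $R=\delta\lceil\log(\delta+1)\rceil+1$, which equals $2$ for $\delta=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(A) Write $\lambda=\lambda(n)$ and $k=\lceil\lambda\log_\eta(4R)\rceil$. Take $d_j=jk$, $r_j=2\delta\psi^k$ and $a_j=\lceil14\delta\ln r_j\rceil$. All the $s_j$ with $j\ge1$ equal one number $s=2^{O(\lambda)}$, and \eqref{eq:valid} holds. By \eqref{eq:lambda},
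\[
 1\le c_{d_{j-1}}\le2^\lambda\eta^{-(j-1)k/\lambda}\,\D(n)\le2^\lambda(4R)^{1-j}\,\D(n).
\]
The bound of Lemma~\ref{lem:cost} is $O(\sum_j(2R)^jc_{d_{j-1}}s\log s)$, which is therefore $2^{O(\lambda)}\D(n)$.

(B) Here the samples shrink as the number of calls grows. Let $\ell=\lceil\sqrt{2\log_RN}\rceil+1$, and take
\[
 r_j=2q\psi R^{\ell-j+1},\qquad a_j=\lceil14\delta\ln r_1\rceil,\qquad d_j=d_{j-1}+\lceil\log_\psi R^{\ell-j}\rceil.
\]
Since $R^{\binom\ell2}\ge N$, we have $m<\ell$. Moreover, $\psi^{d_j-d_{j-1}}\le\psi R^{\ell-j}$, and $s_{j-1}=Rs_j$ for $j\ge2$. So \eqref{eq:valid} holds.

As $\sum_j1/r_j=O(1)$, we have $E_j=O(R^j)$. Hence $E_j(s_{j-1}+s_j)\le R^\ell(\delta\log4n)^{O(1)}$ for every $j$. Now apply Lemma~\ref{lem:cost}, using $c_d\le\D(n)$ and $R^\ell\le R^2\,2^{\sqrt{2\log R\log N}}$.
\end{proof}

\subsection{A tail bound}

\begin{theorem}\label{thm:tail}
Assume (P1)--(P4), with worst-case time bounds. Let $\delta$ be fixed and $\alpha<1$. For $1\le w\le n^{\eps/3}$, a basis of $g(P)$ can be computed in $O(w^{1-\alpha}\D(n))$ time with probability at least $1-e^{-w}$.
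\end{theorem}
\begin{proof}
Use \eqref{eq:sched}, so that $s_1=O(w)$. Whether a round is bad is determined when its sample is drawn. Up to and including the first bad round, at most $R^j$ stage $j$ rounds begin. By Lemma~\ref{lem:round}(C), a bad round occurs with probability at most
\[
 \sum_{j\ge1}R^je^{-w}(2R)^{-j}/r_j\le e^{-w}/2.
\]
Without bad rounds, Lemma~\ref{lem:sum} bounds the terms $C_j$ by $O(w^{1-\alpha}\D(n))$ in total.

Restart the algorithm of Lemma~\ref{lem:clarkson} whenever it exceeds twice its expected time bound. With probability at least $1-e^{-w}/2$, each of its first $R^m$ uses needs $O(w+m)$ attempts. The remaining work is then $O(R^m(w+m)s_m\log s_m)=w^2n^{o(1)}$, which is $O(\D(n))$.
\end{proof}

\subsection{Some applications}

\begin{corollary}\label{cor:lp}
Consider an implicit linear program in $d$ variables that satisfies (P2)--(P4), where each small input is a list of $d^{O(1)}$ constraints. It can be solved in $\tO(d^\kappa)\D(n)+2^{O(\sqrt{d\log d})}$ expected time.
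\end{corollary}
\begin{proof}
Linear programs with $d$ variables and $d^{O(1)}$ constraints can be solved in $2^{O(\sqrt{d\log d})}$ expected time \cite{Kal92,MSW96}, and this bounds $T_0$. Also $(2d)^{O(\sqrt{\log n})}\le n^{\eps/2}2^{O(\log^2(2d))}$. So the additive term in Theorem~\ref{thm:main} is $O(n^\eps)+2^{O(\sqrt{d\log d})}$.
\end{proof}

With a strongly polynomial solver for the small programs, as in the recent preprint \cite{SP26}, the second claim of Theorem~\ref{thm:main} gives $O(d^{\kappa+\zeta}\D(n))+d^{O(1)}$ instead.

In Eppstein's inverse parametric minimum spanning tree problem \cite{Epp03}, the edge weights of a graph are linear functions of $d$ parameters. One seeks parameter values that make a given tree the unique minimum spanning tree. For fixed $d$, this takes linear expected time \cite{Epp03,CHJ22}.

\begin{corollary}
For a graph with $n$ edges, this problem can be solved in $\tO(d^{7/2})\,n+2^{O(\sqrt{d\log d})}$ expected time. For fixed $d$, it can be solved in $O(n\sqrt{\log n})$ time with high probability.
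\end{corollary}
\begin{proof}
In \cite[Section 4.3.3]{CHJ22} the problem is written as an implicit linear program in $d+1$ variables, with $\psi=4$, $\eta=2$ and a linear time split. A test evaluates the edge weights at the point stored with the basis, and then verifies a minimum spanning tree in linear time \cite{Kin97}. So $\D(n)=O(dn)$, $\alpha=1/2$ and $\kappa=5/2$. Apply Corollary~\ref{cor:lp}, and Theorem~\ref{thm:tail} with $w=\Theta(\log n)$.
\end{proof}

\section{The dependence on the dimension is optimal}\label{sec:dim}

In this section $\D(n)=n^\eps$ and $\alpha<1$. We measure costs in units of $\D(n)$, so a node with $\varphi N$ leaves costs exactly $\varphi^\alpha$.

The hard instance has $k$ tasks that must be completed in order. Completing a task requires about $k$ rare constraints. These are hidden among more frequent constraints until $k$ subtasks have been completed, and so on recursively. The dimension stays close to $k$ because a completed task has a short certificate, namely a collision of colors.

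Let $k$ be a sufficiently large even integer, and put
\[
 \rho=(k/2)^{1/\alpha}\ge k,\qquad m=\lceil\log\rho\rceil,\qquad \tau=\lceil(m+4)\log\rho\rceil,\qquad W_i=k\rho^{i-1}.
\]
Thus $m=O(\log k)$ and $\tau=O(\log^2k)$. Assume $N^{1-\alpha}\ge\rho^{m+1}$.

\subsection{The LP-type problem}

The \emph{task tree} is a complete ordered $k$-ary tree of height $m$, unrelated to the input tree. Its nodes other than the root are \emph{tasks}. In this section a node counts as its own ancestor. A \emph{token} is a triple consisting of a task, a leaf of the input tree, and a color in $\{1,\dots,k\}$.

A set $G$ of tokens \emph{closes} a task if it contains $\tau$ tokens of that task with the same color. The root is never closed. Let $t(G)$ be the first node of the task tree, in postorder, with no closed ancestor. The tasks that are ancestors of $t(G)$ are \emph{active}. Define
\[
 f(G)=\bigl(\text{postorder position of }t(G),\ \text{number of tokens of active tasks in }G\bigr),
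\]
and order these pairs lexicographically.

\begin{lemma}\label{lem:tokens}
This is an LP-type problem of dimension at most $2mk\tau$. A token violates $G$ if and only if its task is active and it is not in $G$. Moreover, $G$ closes every child of $t(G)$.
\end{lemma}
\begin{proof}
A token of an inactive task changes neither coordinate of $f$. A new token of an active task either advances $t(G)$, or leaves it fixed and raises the second coordinate. This describes the violators and proves monotonicity. Nested sets of equal value have the same active tasks and the same tokens of these tasks, which gives locality.

Let $Z$ consist of the children of $t(G)$ and the left siblings of its ancestors, so $|Z|\le mk$. A node of $Z$ precedes $t(G)$, so it has a closed ancestor. Its proper ancestors are ancestors of $t(G)$ and are not closed. Hence every node of $Z$ is closed.

Keep $\tau$ tokens that close each node of $Z$, and keep all tokens of active tasks. An active task is not closed, so it has fewer than $k\tau$ tokens in $G$. Thus we keep at most $2mk\tau$ tokens. Every node preceding $t(G)$ has an ancestor in $Z$, so the kept tokens have value $f(G)$.
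\end{proof}

\paragraph*{The random input.}
For each task $v$ of depth $i$ and each leaf $\ell$ of the input tree, let $Y(v,\ell)$ be an independent random variable. With probability $p_i=2\tau W_i/N\le1$, it is a token for $v$ and $\ell$ with a uniformly random color. Otherwise it is empty. The leaf $\ell$ holds its tokens. We may regard them as one bundled constraint, so that every leaf holds a single constraint.

\subsection{Simulating an algorithm}

Put $\theta=4m\tau/(\rho k^{1-\alpha})$ and $T=1/(4\theta)$. Fix a black-box algorithm, and stop it just before its cost exceeds $T$. We simulate it while exposing the variables $Y$ gradually.

Opening an internal node exposes nothing. Opening a leaf exposes all its variables. Consider a test of a node $u$ against a basis $b$, and let $v=t(b)$ have depth $i$. If $v$ is the root, the answer is no. Otherwise, let $\varphi N$ be the number of leaves $\ell$ of $u$ for which $Y(v,\ell)$ is unexposed.
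\begin{enumerate}[label=(\Roman*)]
\item If $\varphi\ge1/W_i$, answer that $u$ violates $b$, and expose nothing.
\item If $\varphi<1/W_i$, expose the variables of all active tasks on all leaves of $u$, and give the correct answer.
\end{enumerate}
Given the simulated history, the unexposed variables keep their original distribution. Whenever a variable is exposed, so are the variables of the ancestors of its task at the same leaf. Hence case (II) newly exposes at most $\varphi N$ variables of each active task.

A token of a task of depth $j$ has \emph{weight} $2k^{-j-1}$. We \emph{count} every token when it is first exposed, with one exception: in case (II) with $i<m$, the tokens of $v$ itself are not counted. Let $S$ be the total weight of the counted tokens.

\begin{lemma}\label{lem:score}
$\Ex[S]\le1/4$.
\end{lemma}
\begin{proof}
It suffices to show that an operation of cost $x$ adds at most $\theta x$ to $S$ in conditional expectation. Opening a leaf costs $x=N^{-\alpha}$ and adds at most
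\[
 \sum_{j=1}^mk^jp_j\cdot2k^{-j-1}\le\frac{4m\tau\rho^{m-1}}{N}\le\frac{4m\tau}{\rho^2}\,x\le\theta x.
\]

Now consider case (II). The active task of depth $j$ adds at most $4\tau\varphi W_jk^{-j-1}$. Since $\varphi W_i<1$ and $\varphi^\alpha\le x$,
\[
 \varphi W_i\le(\varphi W_i)^\alpha\le x\,k^\alpha(k/2)^{i-1}.
\]
The quantity $W_jk^{-j}$ is nondecreasing in $j$, because $\rho\ge k$. So each $j<i$ contributes at most
\[
 4\tau\varphi W_{i-1}k^{-i}=\frac{4\tau\varphi W_i}{\rho k^i}\le\frac{4\tau x}{\rho k^{1-\alpha}}=\frac{\theta x}{m}.
\]
The term $j=i$ is counted only if $i=m$. It is then at most $4\tau xk^{\alpha-2}2^{1-m}\le\theta x/m$, as $2^m\ge\rho$. There are at most $m$ terms in all.
\end{proof}

\begin{lemma}\label{lem:events}
With probability $1-o(1)$ as $k\to\infty$, all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every simulated answer is correct.
\item For each task, no $\tau$ of its first $k/2$ exposed tokens have the same color.
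\item The tokens of the whole input close every task of depth one.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An unexposed token lies in an unopened leaf, so it is not in $b$. Thus an answer in case (I) can be wrong only if at least $N/W_i$ specified unexposed variables of $v$ are all empty. This has conditional probability at most $e^{-2\tau}$. Such a test costs at least $1/W_m$, so there are at most $TW_m\le\rho^{m+2}$ of them. Finally, $\rho^{m+2}e^{-2\tau}=o(1)$.

(ii) The colors of the tokens of a task, in order of exposure, are independent and uniform. So a given task fails with probability at most $\binom{k/2}{\tau}k^{1-\tau}\le k2^{-\tau}$. There are at most $2k^m$ tasks, and $2^\tau\ge k^{m+4}$.

(iii) The number of tokens of a task of depth one is binomial with mean $2\tau k$. It is less than $\tau k$ with probability at most $e^{-\tau k/4}$. Any $\tau k$ tokens include $\tau$ of one color, and there are only $k$ such tasks.
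\end{proof}

\begin{lemma}\label{lem:finish}
If the events of Lemma~\ref{lem:events} hold and the algorithm finishes correctly within cost $T$, then $S\ge1$.
\end{lemma}
\begin{proof}
By (i), the simulation agrees with the real execution. We claim that if the exposed tokens close a task $v$ of depth $i$, then the counted tokens in the subtree of $v$ weigh at least $k^{-i}$. We use downward induction on $i$.

By (ii), more than $k/2$ tokens of $v$ are exposed. If all of them are counted, they weigh at least $k^{-i}$. Otherwise $i<m$, and some test used a basis $b$ with $t(b)=v$. The tokens of $b$ are exposed, and by Lemma~\ref{lem:tokens} they close all $k$ children of $v$. Induction then gives weight at least $k\cdot k^{-i-1}$. This proves the claim.

By (iii), the output closes all $k$ tasks of depth one, and its tokens are exposed. Hence $S\ge k\cdot k^{-1}=1$.
\end{proof}

\begin{theorem}\label{thm:dimlow}
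Let $\D(n)=n^\eps$ and $\alpha<1$. There is a constant $C$ such that the following holds for all $\delta\ge C$ and $n\ge\delta^{C\log\delta}$. Every randomized black-box algorithm has expected cost
\[
 \Omega\bigl(\delta^\kappa/\log^{3\kappa+3}\delta\bigr)\,\D(n)
\]
on some instance of size $n$ and combinatorial dimension at most $\delta$.
\end{theorem}
\begin{proof}
Choose $k=\Theta(\delta/\log^3\delta)$ with $2mk\tau\le\delta$. The bound on $n$ ensures that $N^{1-\alpha}\ge\rho^{m+1}$. By Lemmas~\ref{lem:score}--\ref{lem:finish} and Markov's inequality, the algorithm finishes within cost $T$ with probability at most $1/4+o(1)$. So its expected cost on the random input is at least
\[
 \frac T2=\frac{\rho k^{1-\alpha}}{32m\tau}=\Omega\Bigl(\frac{k^\kappa}{\log^3k}\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
The proof does not use the shape of the input tree. It holds even if splitting is free and the algorithm may test any set of $\varphi N$ leaves at cost $\varphi^\alpha\D(n)$.
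\end{remark}

\section{Lower bounds in dimension one}\label{sec:one}

In this section each leaf holds one constraint of the form $y\ge i$, and $i$ is the \emph{value} of the leaf. The goal is to minimize $y\ge0$, that is, to find the largest value. A test asks whether a node contains a value larger than a threshold, which is either $0$ or the value of an opened leaf. The combinatorial dimension is one, so the bounds hold for every $\delta\ge1$.

\subsection{A hidden binary counter}

Choose depths $0=e_m<e_{m-1}<\dots<e_0\le h$, and say that the nodes of depth $e_i$ have \emph{level} $i$. They cost $\gamma_i=c_{e_i}$. A node of level $i\ge1$ has $B_i=\psi^{e_{i-1}-e_i}$ descendants of level $i-1$, called its \emph{subnodes}.

Every node of level $i\ge1$ marks one of its subnodes, uniformly and independently. The root has \emph{offset} $0$. If $v$ has level $i$ and offset $o(v)$, then its marked subnode has offset $o(v)+2^{i-1}$, and its other subnodes have offset $o(v)$. All leaves under a level $0$ node $v$ have value $o(v)+1$. Thus the largest value under a level $i$ node $v$ is $o(v)+2^i$.

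\begin{lemma}\label{lem:counter}
On this random input, every black-box algorithm has expected cost at least
\[
 \frac14\min\Bigl\{2^m\gamma_0,\ \min_{1\le i\le m}2^{m-i}B_i\gamma_{i-1}\Bigr\}.
\]
\end{lemma}
\begin{proof}
We maintain a number $t$, initially $0$. An opened node $v$ of level $i\ge1$ is \emph{pending} while $t<o(v)+2^{i-1}$. As soon as an opened node is not pending, we disclose its mark.

When a subnode of a pending level $i$ node $v$ is opened, we disclose whether it is marked. If it is, or if at least $B_i/2$ subnodes of $v$ have now been opened, we raise $t$ to $o(v)+2^{i-1}$. Call this a \emph{jump} at level $i$. When a level $0$ node $v$ is opened, we first perform any jump that is due, and then replace $t$ by $\max\{t,o(v)+1\}$.

By induction, every opened node at one of the levels has a disclosed offset of at most $t$, and every opened leaf has value at most $t$. So a jump at level $i$ raises $t$ by at most $2^{i-1}$, and the update for a level $0$ node raises it by at most $1$. At the end, $t=2^m$.

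We next check that tests reveal nothing further. This is clear for the root. For any other held node, let $v$ be its nearest proper ancestor that has a level, say level $i$. Then $v$ has been opened. If $i=0$, or $v$ is not pending, the answer follows from what has been disclosed. If $v$ is pending, each of its subnodes contains a value of at least $o(v)+2^{i-1}>t$, so the answer is yes.

It follows that the mark of a pending level $i$ node is uniform among its unopened subnodes, of which there are more than $B_i/2$. Let $n_i$ be the expected number of level $i$ nodes opened. Each opening of a subnode of a pending level $i$ node finds the mark with probability at most $2/B_i$. Each jump of the other kind is preceded by $B_i/2$ openings under its node. Hence the expected number of jumps at level $i$ is at most $4n_{i-1}/B_i$, and
\[
 2^m\le n_0+\sum_{i=1}^m\frac{2^{i+1}}{B_i}\,n_{i-1}.
\]
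Either $n_0$ or the sum is at least $2^{m-1}$. The expected cost is at least $\sum_i\gamma_in_i$, and the claim follows in both cases.
\end{proof}

\subsection{The growth assumption is necessary}

\begin{theorem}\label{thm:growlow}
\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item Let $K\ge1$. Suppose a black-box algorithm has expected cost at most $K\D(y)$ on every one-dimensional instance of size $y$, for all $y\le n$. Then $\lambda(n)=O(\log(2K))$.
\item If $\D\equiv1$, every black-box algorithm has expected cost $\Omega(2^{\sqrt{2\log N}})$ on some one-dimensional instance of size $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(A) Let $k=\lceil\log_\psi(8K)\rceil$. Fix $x\ge1$, and put $z_i=\D(x\eta^{ki})/2^i$. For $m\ge1$ with $x\eta^{km}\le n$, apply Lemma~\ref{lem:counter} to inputs of size $x\eta^{km}$, with $e_i=k(m-i)$. Here $\gamma_i=2^iz_i$ and $B_i\ge8K$. After dividing by $K2^m$, the lemma gives
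\[
 z_m\ge\min\Bigl\{\frac{z_0}{4K},\ z_0,\dots,z_{m-1}\Bigr\}.
\]
By induction, $z_m\ge z_0/(4K)$. For $x\le y\le n$, take $m=\lfloor k^{-1}\log_\eta(y/x)\rfloor$. Then
\[
 \D(y)\ge2^mz_m\ge\frac1{8K}\Bigl(\frac yx\Bigr)^{1/(k\log\eta)}\D(x).
\]
So $\lambda(n)\le\max\{\log(8K),\,k\log\eta\}$.

(B) Take $e_{i-1}-e_i=\lceil\log_\psi2^i\rceil$, so that $B_i\ge2^i$. Then $e_0\le m+\binom{m+1}{2}/\log\psi$. This is at most $h$ for some $m=\sqrt{2\log N}-O(1)$. Lemma~\ref{lem:counter} gives cost at least $2^m/4$.
\end{proof}

\begin{corollary}
For fixed $\delta$, a black-box algorithm with expected cost $O(\D(n))$ exists if and only if $\D$ is within a constant factor of a function that satisfies (P4) for some $\eps>0$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:free} and~\ref{thm:growlow}, such an algorithm exists if and only if $\lambda$ is bounded. If $\lambda\le b$ everywhere, then $\sup_{x\le y}(y/x)^{1/b}\D(x)$ lies between $\D(y)$ and $2^b\D(y)$. As a function of $y$, it satisfies (P4) with $\eps=1/b$. The converse is immediate from \eqref{eq:lambda}.
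\end{proof}

\subsection{The tail}

The last bound averages the standard adversary for finding a maximum; compare \cite{Cha99}.

\begin{theorem}\label{thm:taillow}
Let $\D(n)=n^\eps$, $\alpha<1$ and $2\le w\le N$. Suppose a black-box algorithm solves every one-dimensional instance of size $n$ within cost $T$ with probability at least $1-e^{-w}$. Then $T=\Omega((w/\log w)^{1-\alpha}\D(n))$.
\end{theorem}
\begin{proof}
Let $W=\psi^d$ be the largest power of $\psi$ with $W\le N$ and $W!<e^w$, so $W=\Omega(w/\log w)$. Assign the values $1,\dots,W$ bijectively to the nodes of depth $d$, and give every leaf the value of its ancestor at that depth.

Fix the random bits of the algorithm. An adversary assigns value $j$ to the $j$th node of depth $d$ that is opened. It answers yes to every test of a subtree that contains an unopened node of depth $d$, and its other answers are determined. These answers agree with the final assignment, and the maximum is opened last. So on this assignment the algorithm cannot finish at cost less than $Wc_d=W^{1-\alpha}\D(n)$.

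There are $W!$ assignments. Hence one of them has this property with probability at least $1/W!>e^{-w}$ over the random bits.
\end{proof}

With $d=h$, the same adversary forces a deterministic black-box algorithm to open all $N$ leaves.

\section{Conclusions}\label{sec:concl}

Two gaps seem worth closing. For fixed $\delta\ge2$ and constant $\D$, our bounds place the coefficient of $\sqrt{\log N}$ in the exponent between $\sqrt2$ and $\sqrt{2\log R}$. We do not know whether it depends on $\delta$. Also, Theorem~\ref{thm:dimlow} uses an abstract LP-type problem. It remains possible that linear programs admit a smaller exponent than $\kappa$.

\end{document}
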